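\documentclass[10pt,reqno]{amsart}
\usepackage{enumitem,fullpage,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\hh}{\hat h}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{The Structure of Foot-Sortable Sock Orderings and Hardness Beyond One Foot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Molla and Nelson listed the minimal sock orderings that cannot be sorted with one foot (stack),
and asked for such a list for two stacks in series and for a deque.
For one foot we go from the obstructions to the sortable orderings themselves:
we recognize them in linear time and determine their generating function, which is algebraic.
We then prove that sortability is NP-complete for a deque and for every fixed number \(k\ge2\) of stacks in series.
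So, unless \(\mathrm{NP}=\mathrm{coNP}\), none of these devices has an efficiently verifiable list of obstructions.
\end{abstract}

\maketitle

\section{Introduction}

The following problem is due to Defant and Kravitz \cite{DK}.
A \textit{sock ordering} is a finite string of colors, and it is \textit{sorted} if the socks of each color are consecutive.
We wish to sort it by sending it, from left to right, through one of two kinds of \textit{device}.
\begin{enumerate}[left=40pt]
\item[(\(k\) feet)] There are \(k\) stacks. A move puts the next sock on the first stack, transfers the top sock of a stack to the next stack, or outputs the top sock of the last stack.
\item[(deque)] There is one list. A move adds the next sock at either end, or outputs the sock at either end.
\end{enumerate}
The ordering is \textit{sortable} with the device if the output can be made sorted.
The colors may come out in any order.
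For example, one foot turns \(abcdabc\) into \(aadccbb\), but it cannot sort \(abcdabd\).

Two orderings are \textit{equivalent} if they differ by a renaming of colors,
and \(X\) \textit{avoids} a set of orderings if no subsequence of \(X\) is equivalent to a member of the set.
The \textit{basis} of a device consists of the unsortable orderings that become sortable when any one sock is deleted.
The main theorem of Molla and Nelson \cite{MN} determines the basis \(\Gamma\) for one foot.
It has thirty sporadic members and five explicit one-parameter families.

In this paper we carry that theorem further in two directions.
First, we decompose the orderings that avoid \(\Gamma\), using four deterministic rules.
This lets us recognize them in optimal time and count them exactly.
Second, we determine how far a theorem of this kind can extend.
Molla and Nelson asked for the bases for two feet and for the deque.
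We show that sortability is NP-complete for the deque and for every \(k\ge2\).
Thus, unless \(\mathrm{NP}=\mathrm{coNP}\), one foot is the only device above whose basis has an efficiently verifiable description.
The precise statements are in Section~\ref{sec:results}.

\subsection{Prior Work}

Defant and Kravitz \cite{DK} counted the one-foot-sortable orderings in the special case where every color occurs once in each half.
Yu \cite{Yu} found the members of \(\Gamma\) with at most two socks of each color, and decided one-foot sortability of \(N\) socks in time \(O(N\log N)\).
Our algorithm, like Yu's, is justified by exchange arguments.
Xia \cite{Xia} counted the orderings sorted by one pass of a particular deterministic stack map.
We know of no earlier enumeration of the whole class, and of no earlier hardness result for these devices.

For permutations, where the output order is prescribed, sortability is decidable in polynomial time both for two stacks in series (Pierrot and Rossin \cite{PR2}) and for a deque (Rosenstiehl and Tarjan \cite{RT}; see also Denton \cite{Denton}).
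Our reductions exploit the freedom to choose the order of the colors.
They use the stack configurations studied in \cite{PR1} and, for the deque, the interlaced sequences of \cite{MN}.

\section{Preliminary discussion and a statement of the results}

\subsection{Additional Definitions and Notation}

A sock is \textit{read} when it enters the device.
It \textit{passes through} if it is read and then output before any other sock moves; this is possible whatever the device holds.
A \textit{sorting} is a sequence of moves with sorted output, and we then write \(a<b\) if the color \(a\) is output before \(b\).
Deleting socks from a sorting leaves a sorting.
Replacing a sock by consecutive copies of itself does not affect sortability.
We write \(X-a\) for \(X\) with the color \(a\) deleted, and \(a^+\) (resp.\ \(a^*\)) for a nonempty (resp.\ possibly empty) run of \(a\)'s.
Stacks are written from bottom to top.

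For one foot we follow \cite{MN}.
A \textit{state} \((S,R)\) records the stack \(S\) and the unread socks \(R\) at a time when no color is partly output.
If a state is sortable, then \(S\) is sorted, and deleting socks leaves a sortable state.
Suppose that the top color \(t\) of \(S\) occurs in \(R\), and write \(R=AR'\), where \(A\) ends with the last \(t\).
The color \(t\) is \textit{sortable} if \(SA-t\) is sorted.
To \textit{sort} \(t\) is to output all socks of color \(t\) and stack the rest of \(A\), which leads to \((SA-t,R')\).

\subsection{An algorithm for one foot}\label{sec:alg}

In a state \((S,R)\), let \(t\) be the top color of \(S\) and \(c\) the color of the first sock of \(R\), when these exist.
Call \(c\) \textit{short} if \(c\notin S\) and no color other than \(c\) and \(t\) precedes the last \(c\) in \(R\).
Starting from \((\emptyset,X)\), \textit{the algorithm} repeatedly applies the first of these rules that is applicable.
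\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} If \(S\ne\emptyset\) and \(t\notin R\), output all socks of color \(t\).
\item\label{A2} If \(S=\emptyset\) or \(c=t\), stack the next sock.
\item\label{A3} If \(t\) is sortable and \(c\) is not short, sort \(t\).
\item\label{A4} If \(c\notin S\), stack the next sock.
\end{enumerate}
It succeeds on reaching \((\emptyset,\emptyset)\), and fails if it reaches another state in which no rule applies.

\subsection{The results}\label{sec:results}

As in \cite{Yu}, the colors of an ordering of length \(N\) are given as integers of size at most \(N\).
Operations on such integers have unit cost.

\begin{theorem}\label{thm:one}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item A sock ordering of length \(N\) is sortable with one foot (equivalently, by \cite{MN}, avoids \(\Gamma\)) if and only if the algorithm succeeds on it. This can be decided, and a sorting found, in time \(O(N)\).
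\item Let \(p_N\) be the number of such orderings up to equivalence. Then \(\sum_{N\ge0}p_Nx^N=1/(1-xg)\), where \(f\) and \(g\) are the unique power series satisfying
\begin{align*}
f&=1+x(f+f^2-g)+x(1+f)u-w(1+gu), & u&:=\frac{x}{1-2x-xf},\\
g&=1+xfg+xgu-w(1+gu), & w&:=\frac{x^2(1-2x+2x^2)}{(1-x)^3(1-2x)}.
\end{align*}
In particular, this generating function is algebraic.
\end{enumerate}
\end{theorem}

The values \(p_0,\dotsc,p_8\) are \(1,1,2,5,15,52,203,869,3964\).
These are Bell numbers for \(N\le6\).
The value \(p_7\) is eight less than the Bell number \(877\), in agreement with the eight members of \(\Gamma\) of length seven.

\begin{theorem}\label{thm:hard}
For every fixed \(k\ge2\), deciding whether a sock ordering is sortable with \(k\) feet is NP-complete.
The same holds for the deque.
\end{theorem}

Membership in \(\Gamma\) is decidable in polynomial time, and \(\Gamma\) has boundedly many members of each length.
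Under standard hypotheses, much weaker properties already fail for every other device.

\begin{corollary}\label{cor:basis}
Fix the deque or \(k\ge2\) feet.
Let \(\Delta\) be the basis, or any other set such that the sortable orderings are exactly those that avoid \(\Delta\).
If membership in \(\Delta\) is in \(\mathrm{NP}\), then \(\mathrm{NP}=\mathrm{coNP}\).
If \(\Delta\) has only polynomially many inequivalent members of each length, then \(\mathrm{coNP}\subseteq\mathrm{NP}/\mathrm{poly}\).
\end{corollary}

\section{Overview of the proofs}

With one foot, the only real decision is whether to sort the top color now or to bury it under the next sock.
Lemma~\ref{lem:overlap} describes the states in which \ref{A3} applies but burying also works.
This description shows that the algorithm loses nothing, and it supplies a correction term in the enumeration.

For Theorem~\ref{thm:hard}, we first show that deadlines can be imposed on chosen colors (Lemma~\ref{lem:marks}).
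Deadlines let us prescribe the order of some colors and forbid output during a long stretch.
In that stretch we feed in two decreasing sequences of colors, one running ahead of the other, which must be stored in different places.
Each remaining color has to join one of the two sequences, and this choice is a truth value.
Since the sequences are out of step, choices made far apart in the input compete for the same part of the output.
That is enough to check a planar formula row by row.
A separate argument (Lemma~\ref{lem:pad}) passes from \(k\) to \(k+1\) feet.

\section{Observations and Lemmas}

\subsection{One foot}

\begin{lemma}\label{lem:overlap}
Suppose that the algorithm applies \ref{A3} in \((S,R)\), and that stacking the next sock instead gives a sortable state.
Then \(c\notin S\) and \(R=c^+ZAR'\), where
\begin{enumerate}[label=(\roman*)]
\item \(Z\) is sorted and its colors occur nowhere else in \(SR\);
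\item \(A\) begins with \(t\) and ends with the last \(c\), and \(A-c=t^+Q\), where \(Q\) is sorted and has no color of \(S\);
\item \(ZQ\ne\emptyset\), \(t\notin R'\), and if \(Z\neq\emptyset\), then no \(c\) precedes the last \(t\) in \(A\);
\item \((SQ,R')\) is sortable.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a sorting that begins by stacking \(c\).
Then \(c\notin S\) and \(c<t\).
Since \(t\) is sortable, the part of \(R\) before the first \(t\) is sorted and has no color of \(S\); call it \(c^+Z\).
As \(c\) is not short, it occurs again after this \(t\).
The stack is always sorted, so all of \(c^+Z\) has been output when this \(t\) is read.
Hence \(c\) is partly output at that time and the colors of \(Z\) are finished, which gives (i).
Until the last \(c\) is read, all socks of other colors must be stacked.
This gives (ii) and (iv).
Finally, \(ZQ\ne\emptyset\) because \(c\) is not short.
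Because \(t\) is sortable, no \(t\) follows a subsequence \(cec\) with \(e\in ZQ\), and (iii) follows.
\end{proof}

\begin{lemma}\label{lem:safe}
In a sortable state other than \((\emptyset,\emptyset)\), some rule applies, and the algorithm moves to a sortable state.
\end{lemma}
\begin{proof}
This is clear when \ref{A1} or \ref{A2} applies, so assume that \(t\in R\) and \(c\neq t\).
Any sorting begins by stacking \(c\) or by outputting a \(t\).
In the second case \(t\) is sortable, and sorting \(t\) gives a sortable state.

If \(t\) is not sortable, then every sorting begins by stacking \(c\), so \(c\notin S\) and \ref{A4} is correct.
If \(c\) is short, then after \ref{A4} we can sort \(c\).
This gives a state \((St^*,R')\) with \(R'\) a suffix of \(R\), which is sortable.
Otherwise the algorithm uses \ref{A3}, and we may assume the hypothesis of Lemma~\ref{lem:overlap}.
After sorting \(t\), we can output \(Z\) and then sort \(c\).
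We arrive at \(((S-t)Q,R')\), which is sortable by (iv).
\end{proof}

Let \(\cF\) be the set of strings \(E\), up to renaming colors other than \(a\) and \(t\), with the following property.
Started in \((at,E)\), the algorithm reaches a state whose stack is \(a^+\), and in the first such state all of \(E\) has been read.
Let \(\cG\) consist of the members of \(\cF\) in which \(a\) does not occur.

\begin{observation}\label{obs:local}
Let \(S\) be sorted and end with \(a^+t^+\), and start the algorithm in \((S,ER')\).
It first reaches a stack having only colors of \(S-t\) after reading exactly \(E\) if and only if \(E\in\cF\), no color of \(S\) other than \(a,t\) occurs in \(E\), and no color of \(tE\) other than \(a\) occurs in \(R'\).
For \(S=t^+\) the same holds with \(\cG\) in place of \(\cF\).
\end{observation}
\begin{proof}
Until such a stack is reached, no color of \(S-t\) is output, so no color below \(a\) can be read.
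When it is reached, \(t\) and all colors first met in \(E\) are finished.
So the conditions on colors are necessary.
Given them, each test in \ref{A1}--\ref{A4} has the same answer as in the run from \((at,E)\), since it looks no further than the last occurrence of \(t\) or of a color first met in \(E\).
\end{proof}

\subsection{Blocks and marked colors}

Defant and Kravitz \cite{DK} proved that \(k\) feet sort every ordering with at most \(2^k\) colors, but not every ordering with \(2^k+1\) colors.
Put \(q:=2^k\) for \(k\) feet and \(q:=3\) for the deque.

\begin{lemma}\label{lem:block}
For each device there is a constant \(M\) such that the \emph{block} \(B:=(c_1\dotsm c_q)^M\) has these properties.
\begin{enumerate}[label=(\alph*)]
\item In every sorting of \(B\), some sock is output before the last sock is read.
\item For \(k\) feet, \((c_0c_1\dotsm c_q)^M\) is unsortable.
\item There is a sorting of \(Bc_2\dotsm c_q\) in which each \(c_1\) passes through and nothing else is output while \(B\) is read. It can be performed without moving any socks already in the device.
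\end{enumerate}
\end{lemma}
\begin{proof}
For \(k\) feet, (b) holds for large \(M\) by the result just quoted.
If (a) failed, then letting each \(c_0\) pass through would contradict (b).
For (c), store the colors \(c_j\) with \(2^{i-1}<j\le2^i\) on stack \(k+1-i\).
After \(B\) is read, for \(i=1,\dotsc,k\) in turn, add the last socks of these \(2^{i-1}\) colors to their stack and sort them with the \(i-1\) later stacks.

For the deque take \(M=5\).
During a sorting no sock lies between two larger ones, so three colors form at most five runs in the deque.
In each period \(c_1c_2c_3\), two socks enter next to each other at the same end.
Storing all of \(B\) would thus create at least six runs, which proves (a).
For (c), put \(c_2\) at one end and \(c_3\) at the other.
\end{proof}

Suppose some colors of an ordering are \textit{marked}.
A sorting is \textit{punctual} if each marked color is completely output before the sock following its last sock is read.
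In a punctual sorting,
\begin{equation}\label{eq:order}
a<b\quad\text{whenever \(a\) is marked and the last \(a\) precedes the last \(b\).}
\end{equation}

\begin{lemma}\label{lem:marks}
Fix a device. From a marked ordering \(Y\) one can construct, in polynomial time, an ordering that is sortable if and only if \(Y\) has a punctual sorting.
\end{lemma}
\begin{proof}
Replace the last sock of each marked color \(c\) by \(BB'c_2\dotsm c_q\).
Here \(B\) is a block with \(c_1=c\) and with \(c_2,\dotsc,c_q\) new, and \(B'\) is a block on further new colors.

Given a punctual sorting, omit the moves of the last \(c\).
At the moment when \(c\) was finished, read \(B\), sort \(B'\), and finish \(c_2,\dotsc,c_q\), all by Lemma~\ref{lem:block}(c).
Doing this for each marked color sorts the new ordering.

Conversely, take a sorting of the new ordering.
By Lemma~\ref{lem:block}(a), some sock \(s\) of \(B\) is output before \(B'\) is begun, and some sock of \(B'\) is output before \(c_2\dotsm c_q\) is begun.
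So the color of \(s\) is finished before \(c_2\dotsm c_q\) is begun, and it must be \(c\).
Keeping only \(s\) from each inserted string gives a punctual sorting of \(Y\).
\end{proof}

\begin{lemma}\label{lem:pad}
Fix \(k\ge1\). From an ordering \(X\) one can construct, in polynomial time, a marked ordering that has a punctual sorting with \(k+1\) feet if and only if \(X\) is sortable with \(k\) feet.
\end{lemma}
\begin{proof}
Let \(r\) be least such that \(k\) stacks in series cannot put some permutation \(\pi_1\,r\,\pi_2\) of \(\{1,\dotsc,r\}\) in increasing order.
It exists because there are only exponentially many sequences of moves, and \(r\ge2\).
Take a sequence of moves that puts \(\pi_1\pi_2\) in increasing order, and form \(U\) by writing down each entry when it is read and again when it is output.
Mark all colors of \(U\).
Split \(U=U_1U_2\) so that the first occurrences in \(U_1\) form \(\pi_1\).
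By the choice of the permutation,
\begin{equation}\label{eq:U}
\text{\(k\) feet cannot sort \(U_1eU_2\) in the order \(1<\dotsb<r-1<e\).}
\end{equation}

Let \(q\) and \(M\) be the constants for \(k\) feet, and let \(J\) be a string of \(q\) distinct new colors.
In \(U_1XU_2\) (with \(X\) and \(U\) on disjoint colors), replace each sock \(s\) of \(U\) by \(sJ\) and each sock \(s\) of \(X\) by \((sJ)^MJ\).
Let \(Z_1,\dotsc,Z_{qM+1}\) be copies of the result that share the colors of \(J\) and no others.
Our ordering is \(Z_1\dotsm Z_{qM+1}\).

Suppose that \(X\) is sortable with \(k\) feet.
Then \(U_1XU_2\) has a punctual sorting with \(k\) feet: follow the moves that defined \(U\), let each second occurrence pass through just after the first is output, and sort \(X\) on top of the stored socks.
Do this for each copy on the last \(k\) stacks, leaving the socks of \(J\) on the first stack.
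These have \(2^k\) colors, so they can be sorted at the end.

Conversely, take a punctual sorting, and let \(L\) list the socks in the order in which they leave the first stack.
The last \(k\) stacks sort \(L\).
For \(i\le qM\), let \textit{period} \(i\) last from the reading of the first sock of \(Z_i\) to that of \(Z_{i+1}\).
By \eqref{eq:order}, the colors of \(J\) exceed all marked colors, including those of the last copy, so none of them is output in any period.
If every color of \(J\) left the first stack in every period, then \(L\) would contain a copy of \(J^M\) violating Lemma~\ref{lem:block}(a).
So there are a period \(i\) and a color \(j\in J\) such that no \(j\) leaves the first stack in period \(i\).

Call a sock of \(Z_i\) \textit{quick} if it leaves the first stack in period \(i\).
A quick sock must leave before the next \(j\) is read, so quick socks separated by a \(j\) keep their order in \(L\).
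By punctuality, all socks of \(U\) in \(Z_i\) are quick.
Consider the string \((sJ)^M\) that comes from a sock \(s\) of \(X\).
None of its socks with a color \(e\in J\) is quick, since otherwise \(L\) contains \(U_1eU_2\), contrary to \eqref{eq:order} and \eqref{eq:U}.
If no \(s\) in it were quick either, then all of \((sJ)^M\) would be on the first stack at once.
Then \(L\) would contain its reversal, contrary to Lemma~\ref{lem:block}(b).
So each sock of \(X\) has a quick copy.
Hence \(L\) contains \(X\), and \(X\) is sortable with \(k\) feet.
\end{proof}

\subsection{Networks}

A \textit{network} has \textit{nodes} \(1,\dotsc,m\), \textit{wires} \(1,\dotsc,n\), and integers \(4=o_0<o_1<\dotsb<o_m=n\) and \(0=i_0\le i_1\le\dotsb\le i_m\) such that
\begin{equation}\label{eq:delay}
i_v+2\le o_{v-1}\qquad(1\le v\le m).
\end{equation}
Each wire is \textit{real} or \textit{blank}, and the wires \(\ell\le4\) and \(\ell>i_m\) are blank.
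The \textit{outputs} of the node \(v\) are the wires in \((o_{v-1},o_v]\).
Its \textit{inputs} are the real wires in \((i_{v-1},i_v]\).
In the latter interval the blank wires come first, and the interval is empty if \(v\) has no inputs.
Each node has one of the following types, and the last two nodes are idle.
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
type & inputs & outputs & requirement\\\hline
gate & one or two & one, real & if an input is true, so is the output\\\hline
clause & none & one to three, all real & some output is true\\\hline
cup & two & one, blank & the inputs are not both true\\\hline
idle & none & one, blank & none\\\hline
\end{tabular}
\end{center}
A \textit{solution} gives truth values to the real wires so that all requirements hold.
It is \textit{exact} if every cup has exactly one true input.

The remaining three lemmas carry out the reductions.
Their proofs are in Section~\ref{sec:deferred}.
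A \textit{planar formula} is a formula in conjunctive normal form, with at most three literals per clause, whose variable--clause incidence graph is planar.

\begin{lemma}\label{lem:network}
From a planar formula one can construct, in polynomial time, a network that has an exact solution if the formula is satisfiable, and has no solution otherwise.
\end{lemma}

\begin{lemma}\label{lem:two}
From a network one can construct, in polynomial time, a marked ordering that has a punctual sorting with two feet if the network has an exact solution, and has none if the network has no solution.
\end{lemma}

\begin{lemma}\label{lem:deque}
Lemma~\ref{lem:two} also holds with the deque in place of two feet.
\end{lemma}

\section{Proof of Theorem~\ref{thm:one}}

\noindent\textbf{Part (a).}
Every rule moves at least one sock, so the algorithm is correct by Lemma~\ref{lem:safe}.
For the running time, contract each run to one sock, so that the input \(X_1\dotsm X_N\) has \(X_j\ne X_{j-1}\).
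Record the first position and the last position \(\lambda(a)\) of every color \(a\), and keep the stack as a list of runs.
There are \(O(N)\) moves, so it suffices to perform each test in constant time.
Let \(p\) be the position of the next sock.
Then \(t\in R\) if and only if \(\lambda(t)\ge p\), and \(c\in S\) if and only if \(c\) occurs before \(p\).

A color \(c\notin S\) is short if and only if either \(\lambda(c)=p\), or \(X_{p+1}=t\) and \(X_j=X_{j-2}\) for \(p+2\le j\le\lambda(c)\).
To test this, we tabulate for each position the next \(j\) with \(X_j\ne X_{j-2}\).

Call \(j\) a \textit{repeat} if the color \(X_j\) occurs before position \(j\).
The color \(t\) is unsortable if and only if there is a repeat \(j\in[p,\lambda(t)]\) such that \(X_j\ne t\) and the sock preceding it in \(SR-t\) has a different color.
For \(j\in\{p,p+1\}\) we check this directly.
For \(j\ge p+2\) the condition says that
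\[
X_j\ne t\qquad\text{and}\qquad (X_{j-2},X_{j-1})\neq(X_j,t).
\]
Call such a repeat \textit{bad} for \(t\); this does not depend on the state.
For each color \(t\), we find in advance the last bad repeat before \(\lambda(t)\) by scanning the list of repeats leftwards from \(\lambda(t)\).
Each repeat is bad for all but at most two colors, so these scans take total time \(O(N)\).
The test is then one comparison with \(p+2\).

\medskip
\noindent\textbf{Part (b).}
Let \(f\) and \(g\) count \(\cF\) and \(\cG\) by length.
By part (a) and Observation~\ref{obs:local}, the sortable orderings are exactly the concatenations of strings \(tE\), with \(E\in\cG\), on disjoint sets of colors.
The factorization is unique, so the generating function is \(1/(1-xg)\).

Observation~\ref{obs:local} also shows that the string read while the algorithm clears colors \(c_1,\dotsc,c_s\) lying above \(c_0\) factors uniquely as \(E_s\dotsm E_1\).
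Here \(E_i\) is an arbitrary member of \(\cF\), with \((c_{i-1},c_i)\) in the roles of \((a,t)\) and with its other colors new.
Put
\[
y:=\frac{x}{1-x},\qquad z:=\frac{y}{1-y}=\frac{x}{1-2x},\qquad\text{so that}\qquad \sum_{s\ge1}z^sf^{s-1}=u.
\]
Thus \(y\) counts a run and \(z\) counts the nonempty sorted orderings.
Moreover, \(xz^s\) counts the strings \(A\) that end but do not begin with a given color \(t\), and for which \(A-t\) consists of \(s\) runs of prescribed colors.
Indeed, each sock of \(A-t\) is followed by \(t^*\), and there is one more \(t\) at the end.

We count \(\cF\) and \(\cG\) together, writing \(F\) for \(f\) or \(g\) respectively, according to the first rule used in \((at,E)\).

\smallskip
\noindent\textbf{Case 1: \ref{A1} or \ref{A2}.} The contribution is \(1+xF\).

\smallskip
\noindent\textbf{Case 2: \ref{A3}.}
Here \(E=AE_s\dotsm E_1\), where \(A\) ends but does not begin with \(t\), and \(A-t=a^*c_1^+\dotsm c_s^+\ne\emptyset\).
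For \(\cG\), strings of this form are counted by \(xgu\).
For \(\cF\), they are counted by \(x(z+(1+z)fu)=x(1+f)u\).
We must remove those that begin with \(c_1\) and in which \(c_1\) is short.
For \(s=1\) this means that \(E_1=c_1^*\), which gives \(xz/(1-x)=yz\).
For \(s\ge2\) it means that \(c_1\) does not occur after \(A\), that is, \(E_2\in\cG\) and \(E_1=\emptyset\).
This gives \(xzgu\).
So we subtract \(yz+xzgu\).

\smallskip
\noindent\textbf{Case 3: \ref{A4}.}
Here \(E=cE_2E_1\), where \(E_2\) clears \(c\) from above \(t\) and \(E_1\) clears \(t\).
The color \(t\) is absent from such a string exactly when \(E_2\in\cG\) and \(E_1=\emptyset\), so the strings that contain \(t\) are counted by \(x(fF-g)\).
We must remove those on which the algorithm would use \ref{A3}.

These have the form \(c^+ZAR'\) of Lemma~\ref{lem:overlap}.
Once the first \(c\) is stacked, the algorithm stacks the rest of \(c^+\), stacks and outputs the colors of \(Z\) one at a time (each is short), and sorts \(c\).
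Since \(t\notin R'\), the string \(R'\) merely clears the \(s\ge0\) colors of \(Q\), and its factor for the lowest of them is in \(\cG\).
Conversely, in every string of this form satisfying (i)--(iii), the color \(t\) is sortable and \(c\) is not short.
If \(Z=\emptyset\), then \(s\ge1\) and the count is
\(y\sum_{s\ge1}xz^{s+1}f^{s-1}g=xyzgu\).
If \(Z\ne\emptyset\), then \(A\) begins with \(t^+c^*\) and has no later \(t\), so the count is
\[
y\cdot z\cdot\frac{y}{1-x}\cdot x(1+gu)=y^3z(1+gu).
\]

Since \(x+xy=y\), the terms subtracted in Cases 2 and 3 add up to \(yz(1+y^2)(1+gu)=w(1+gu)\).
Summing the cases gives the two equations.
Each right-hand side is \(1\) plus a multiple of \(x\), so the equations determine the coefficients recursively.
The second equation expresses \(g\) as a rational function of \(f\) over \(\mathbb Q(x)\) which, like \(u\), vanishes at \(f=\infty\).
Substituting it in the first gives an equation for \(f\) that is nontrivial because of the term \(xf^2\).
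So \(f\) and \(g\) are algebraic. \qed

\section{Proof of Theorem~\ref{thm:hard}}

A sorting has linearly many moves, so the problems are in NP.
Satisfiability of planar formulas is NP-complete, by a theorem of Lichtenstein \cite{Li}.
Lemmas~\ref{lem:network}, \ref{lem:two} and \ref{lem:marks} reduce it to sortability with two feet, and Lemmas~\ref{lem:network}, \ref{lem:deque} and \ref{lem:marks} reduce it to sortability with the deque.
Lemmas~\ref{lem:pad} and \ref{lem:marks} reduce \(k\) feet to \(k+1\) feet, so the theorem follows by induction. \qed

\begin{proof}[Proof of Corollary~\ref{cor:basis}]
The unsortability of \(X\) is certified by a subsequence of \(X\), an equivalent member of \(\Delta\), and a certificate of membership.
In the second situation, a list of the members of \(\Delta\) no longer than \(X\) serves as advice instead.
By Theorem~\ref{thm:hard}, unsortability is coNP-complete.
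\end{proof}

\section{Proofs of Lemmas~\ref{lem:network}, \ref{lem:two}, and \ref{lem:deque}}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:network}]
We begin with a standard normalization (see, e.g., \cite{DJPSY}).
Repeatedly discard any clause with a variable that occurs only once; if nothing remains, use the network of two idle nodes.
Replace each variable by one new variable per occurrence, and join these by a cycle of implications that follows their cyclic order in a plane embedding.
The formula stays planar, and each variable now occurs twice with one sign and once with the other.

Take a straight-line drawing of the incidence graph on a grid of polynomial size, which can be found in polynomial time \cite{FPP}.
Reroute the edges near each vertex, with boundedly many bends, as follows.
At a clause, all edges leave downwards.
At a variable, the two edges of equal sign leave upwards and the third leaves downwards.
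Either cyclic order of three edges allows this without crossings.
Perturb the drawing so that all vertices and bends have distinct heights.

Draw a horizontal line through each vertex and each interior local extremum of an edge, and one more line between each two consecutive such lines.
The nodes are the points where the lines meet the drawing.
The real wires are the pieces into which the nodes cut the edges, each being an output of its upper end and an input of its lower end.
Clause vertices and local maxima are clauses, local minima are cups, and the other nodes are gates.
Add two idle nodes at the right end of each line.
Number the nodes line by line from the top, and from left to right within a line.
Number their outputs, including the blank ones, in the same order, starting at \(5\).
Let \(i_v\) be the largest input of any of the nodes \(1,\dotsc,v\), or \(0\) if there is none.

Since wires do not cross, they are used as inputs in increasing order.
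The line above a node with two inputs has no cup, so these inputs have consecutive numbers.
The idle nodes ensure \eqref{eq:delay}.
So we have a network.

Say that a real wire \textit{helps} its upper end if it is true, and its lower end if it is false.
The requirement at a variable is that it is helped by its output or by both inputs.
At any other node on the drawing, the requirement is that some wire helps it.
Given a satisfying assignment, let each wire on an edge help its end nearer to the clause if the literal is true, and its other end otherwise.
This is an exact solution.

Conversely, given a solution, start at a clause vertex along a wire that helps it and follow that edge.
Each node on the way is not helped by the wire on which we arrive, so it is helped by the next one.
Hence the last wire does not help the variable.
The edges that fail to help a given variable all have the same sign, so the literals chosen in this way can be made true simultaneously.
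\end{proof}

In the next two proofs, \(h_0,\dotsc,h_n\) are colors that will be forced into the order \(h_n<\dotsb<h_0\).
A color \(y\) lies in \textit{gap} \(\ell\) if \(h_\ell<y<h_{\ell-1}\).
Each real wire \(\ell\) has its own color \(x_\ell\).
We put hats on certain socks in order to refer to them; a hat does not change the color.

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let \(P_\ell:=x_\ell h_{\ell-1}h_\ell x_\ell\) if \(\ell\) is real, and \(P_\ell:=h_{\ell-1}h_\ell\) if \(\ell\) is blank.
Let \(N_v:=P_{i_{v-1}+1}\dotsm P_{i_v}\), with two exceptions.
\begin{itemize}
\item If \(v\) is a cup with inputs \(\ell,\ell+1\), replace \(P_\ell P_{\ell+1}\) by
\(x_\ell\, h_{\ell-1}\,x_{\ell+1}\,h_\ell\, x_\ell\, h_{\ell+1}\,x_{\ell+1}\).
\item If \(v\) is a clause, then \(N_v\) is a copy of \(dbadcba\) on new colors.
One foot sorts this string in the order \(d,c,a,b\), but cannot sort its reversal, which is the member \(I_{1,0}\) of \(\Gamma\) \cite{MN}.
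\end{itemize}
With \(B\) the block on \(c_1,\dotsc,c_4\), define
\begin{align*}
W&:=\hh_4\hh_2\hh_3\,h_0\ \prod_{v=1}^m\bigl(N_v\,h_{i_v}\hh_{o_v}h_{i_v}\bigr)\ P_{i_m+1}\dotsm P_n,\\
Y&:=B\,W\,c_1\,h_nh_{n-1}\dotsm h_0\,c_2c_3c_4,
\end{align*}
and mark \(c_1,h_0,\dotsc,h_n\).
Call the first stack \(H\) and the second \(V\).
The next claim is the version for repeated colors of a criterion of Pierrot and Rossin \cite{PR1}.

\begin{claim}\label{clm:config}
The contents of the two stacks can be output in a given order \(<\) if and only if
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} \(V\) is weakly decreasing;
\item\label{S2} \(H\) has no subsequence \(abc\) with \(a<c<b\); and
\item\label{S3} \(H\) has no subsequence \(ab\) with \(a<y<b\) for some \(y\in V\).
\end{enumerate}
\end{claim}
\begin{proof}
Clearly \ref{S1} is necessary.
If \ref{S2} or \ref{S3} fails, then before \(a\) is output, \(b\) must be put on \(V\) above the smaller sock \(c\) or \(y\).
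Conversely, transfer the top sock of \(H\) unless it exceeds the top sock of \(V\), in which case output the latter; at the end, empty \(V\).
This keeps \(V\) weakly decreasing.
If a sock \(y\) were output before a smaller sock \(a\), then \(a\) would be on \(H\) below a sock \(b>y\).
This contradicts \ref{S2} or \ref{S3}, according to where \(y\) started.
\end{proof}

Suppose that \(Y\) has a punctual sorting.
By \eqref{eq:order}, we have \(c_1<h_n<\dotsb<h_0<c_2,c_3,c_4\).
By Lemma~\ref{lem:block}(a), a sock of \(B\), necessarily a \(c_1\), is output before \(W\) is begun.
So no sock of \(W\) is output during \textit{loading}, by which we mean the time until the last \(c_1\) is read.
From now on we look only at socks of \(W\).
Conditions \ref{S1}--\ref{S3} hold at all times.

\begin{claim}\label{clm:frame}
For \(0\le v\le m\), the sock \(\hh_{o_v}\) is moved to \(V\) before the next unhatted sock is read.
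The unhatted socks \(h_j\) that precede \(P_{i_m+1}\) or have \(j\le i_m+1\) stay on \(H\) throughout loading.
\end{claim}
\begin{proof}
When \(\hh_3\) has just been read, one of the first three socks is on \(V\), by \ref{S2}.
By \ref{S1}, all socks \(h_0\) and \(h_1\) then stay on \(H\).
By \ref{S2}, the sock \(\hh_4\) cannot lie below \(h_0h_1\), which proves the first statement for \(v=0\).
Suppose it holds for \(v-1\).
By \ref{S1}, every later unhatted \(h_j\) with \(j<o_{v-1}\) stays on \(H\).
By \eqref{eq:delay}, this covers those in \(N_v\), the two socks \(h_{i_v}\) next to \(\hh_{o_v}\), and all later socks \(h_{i_v}\) and \(h_{i_v+1}\).
Now \ref{S2} shows that \(\hh_{o_v}\) cannot lie below \(h_{i_v}h_{i_v+1}\).
This completes the induction and proves both statements.
\end{proof}

Consider the stacks at the end of loading, and call a real wire \(\ell\) true if some \(x_\ell\) is on \(V\).
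If \(\ell\) is false, then \(H\) contains \(x_\ell h_{\ell-1}h_\ell x_\ell\), and no color \(y\in V\) lies in gap \(\ell\).
Indeed, if \(x_\ell<y\), then \(x_\ell h_{\ell-1}\) violates \ref{S3}, and if \(y<x_\ell\), then \(h_\ell x_\ell\) does.

By Claim~\ref{clm:frame}, a sock of \(N_v\) that is on \(V\) has none of the colors \(h_j\), and lies above \(\hh_{o_{v-1}}\) and below \(\hh_{o_v}\).
So it lies in the gap of an output of \(v\), and this output is not false.
This gives the requirement at each gate.
It also gives the requirement at each clause, since if all of \(N_v\) were on \(H\), then \(V\) alone would have to sort its reversal.
Finally, suppose that both inputs \(\ell,\ell+1\) of a cup \(v\) are true.
Then \(x_\ell,x_{\ell+1}<h_{o_{v-1}}<h_{i_v+1}<h_{i_v}\), so by \ref{S2} all four socks of these two colors are on \(V\).
They are separated in \(W\) by socks that stay on \(H\), so \(V\) contains \(x_\ell x_{\ell+1}x_\ell x_{\ell+1}\), contrary to \ref{S1}.
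Hence the network has a solution.

Conversely, take an exact solution, and read \(B\) as in Lemma~\ref{lem:block}(c).
While reading \(W\), move the hatted socks and the socks of true wires to \(V\) at once, except that \(\hh_4\) waits for \(\hh_2\) and \(\hh_3\).
Use \(H\) to sort each clause string onto \(V\), and leave all other socks on \(H\).
Above the socks of \(B\), the stack \(V\) is then
\[
h_2h_3h_4\,D_1h_{o_1}D_2h_{o_2}\dotsm D_mh_{o_m},
\]
where each \(D_v\) is sorted, and is empty unless \(v\) has a true or blank output.

Order the colors of \(W\) as follows.
Let \(h_n<\dotsb<h_0\), put \(x_\ell\) in gap \(\ell\) for each false \(\ell\), and put the colors of \(D_v\), in decreasing order, in the gap of one true or blank output of \(v\).
Then \ref{S1} holds for the socks of \(W\).
No cup has two false inputs, so the only increasing pairs of socks of \(W\) on \(H\) are \(x_\ell h_{\ell-1}\) and \(h_\ell x_\ell\) with \(\ell\) false.
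No color lies strictly between the members of such a pair, so \ref{S2} and \ref{S3} hold.
Let the last \(c_1\) pass through, and output the socks of \(W\) by Claim~\ref{clm:config}, letting the last \(h_j\) pass through just after the other socks of its color.
Then finish \(c_2,c_3,c_4\).
This sorting is punctual.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deque}]
Take a new color \(f_v\) for each clause and each cup \(v\), and a new color \(e_v\) for each cup \(v\).
Insert each \(e_v\) in the list \(h_0,\dotsc,h_n\) just before \(h_{o_v}\), and call the resulting list of \textit{frame colors} \(g_0,\dotsc,g_r\).
Put
\[
P_\ell:=\begin{cases}
h_{\ell-1}\,x_\ell\, h_\ell&\text{if \(\ell\) is real,}\\
h_{\ell-1}\,f_v\hh f_v\,h_\ell&\text{if \(\ell\) is the output of the cup \(v\),}\\
h_{\ell-1}h_\ell&\text{otherwise,}
\end{cases}
\]
where \(\hh\) repeats the color of the preceding hatted sock in the string \(W\) below.
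Let \(N_v:=P_{i_{v-1}+1}\dotsm P_{i_v}\), except that for a cup we insert \(\hat e_v\) between the last two factors, and for a clause we take \(N_v:=f_vh_{i_v}f_v\).
With \(B\) the block on \(c_1,c_2,c_3\), define
\begin{align*}
W&:=\hh_{o_0}N_1\hh_{o_1}\dotsm N_m\hh_{o_m}\,P_{i_m+1}\dotsm P_n,\\
Y&:=B\,W\,c_1\,(g_{r-1}g_r)(g_{r-2}g_{r-1})\dotsm(g_0g_1)\,g_0\,c_2c_3,
\end{align*}
and mark \(c_1\) and the frame colors.

Suppose that \(Y\) has a punctual sorting.
As before, \(c_1<g_r<\dotsb<g_0<c_2\), and no sock of \(W\) is output until all of \(W\) has been read.
The \textit{side} of a sock is the end at which it enters.
We use the following fact.
\begin{enumerate}[label=(D)]
\item\label{D} If a sock \(a\le g_0\) of \(W\) is in the deque when a sock \(b\) enters on the side of \(a\), then \(b\le a\).
\end{enumerate}
Indeed, \(a\) then lies between \(b\) and a sock \(c_2\) of \(B\), so \(b\) must be output first.

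Any two consecutive hatted socks are followed in \(W\) by an unhatted frame sock larger than both.
If the second of them is \(\hh_{o_v}\) or \(\hat e_v\), take \(h_{i_v+1}\), and if it lies in \(P_\ell\), take \(h_\ell\).
Here we use \eqref{eq:delay} and the fact that the last nodes are idle.
By \ref{D}, all hatted socks therefore have the same side, say the right.
Each unhatted \(h_j\) in \(W\) with \(j<n\) is preceded by a smaller hatted sock, so it is on the left.
By \ref{D} again, a sock read between two frame socks of its own side has a color between theirs, and at least one \(f_v\) is on the side opposite to the frame sock between the two socks \(f_v\).

Call the set of colors strictly between \(g_j\) and \(g_{j-1}\) a \textit{slot}.
The gap of a cup's output contains two slots, and any other gap is a single slot.
No slot contains socks of \(W\) from both sides.
For when the first sock of the factor \(g_{j-1}g_j\) of \(Y\) is read, the color \(g_j\) is unfinished.
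So all socks in the slot are still in the deque, and \ref{D} would forbid both sides.

Call a real wire \(\ell\) true if \(x_\ell\) is on the right.
If \(\ell\) is false, then \(x_\ell\) is a left sock in gap \(\ell\).
If \(v\) is a clause, or a gate with a true input, then \(N_v\) has a right sock in the gap of an output of \(v\), so this output is true.
If both inputs of a cup \(v\) were true, then both slots in gap \(o_v\) would contain right socks, although this gap contains a left sock \(f_v\).
Hence we have a solution.

Conversely, take a solution, and read \(B\) as in Lemma~\ref{lem:block}(c).
Put the hatted socks, the socks of true wires, and the socks \(f_v\) of clauses on the right, and the rest of \(W\) on the left.
Extend \(g_r<\dotsb<g_0\) as follows.
For a false wire \(\ell\), put \(x_\ell\) in gap \(\ell\).
For a gate or clause \(v\), put the non-frame right colors of \(N_v\), in decreasing order, in the gap of a true output.
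For a cup \(v\), put the color of its true input, if any, in gap \(o_v\), above \(e_v\) if it is the first input and below \(e_v\) if it is the second.
Put \(f_v\) in an unused slot of that gap.

On each side, the socks of \(W\) are now weakly decreasing in the order read.
(For the repeated socks \(\hh\), recall that the blank wires in \((i_{v-1},i_v]\) come first.)
No slot is used by both sides.
Let the last \(c_1\) pass through, and for \(j=r,\dotsc,1\) do the following.
Output the stored socks \(g_j\), put the next sock \(g_{j-1}\) on a side that does not use the slot between \(g_j\) and \(g_{j-1}\), let the last \(g_j\) pass through, and output the colors in that slot.
Finally, finish \(g_0\), \(c_2\), and \(c_3\).
This sorting is punctual.
\end{proof}

\section{Further Directions}

\subsection{The Size of the Bases}
The obstacle given by Corollary~\ref{cor:basis} depends on hypotheses from complexity theory.
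We have not proved unconditionally that the bases for the deque and for \(k\ge2\) feet grow faster than every polynomial.
Do they grow exponentially?

\subsection{Socks in Pairs}
Our reductions use more than two socks of some colors.
We do not know whether Theorem~\ref{thm:hard} remains true when each color occurs at most twice.

\end{document}
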